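\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,dsfont,times}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathds{1}}
\newcommand{\dee}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ang}{Ang}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[On the Maximal Projection of the Spectrum]{On the Maximal Projection of the Spectrum of Multiplicative Functions}
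\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of a subset $S$ of the unit circle consists of the limiting mean values of completely multiplicative functions with prime values in $S$. Granville and Soundararajan conjectured an exact formula, depending only on the angle of $S$ at $1$, for the largest projection of the spectrum in a direction $\zeta\in S\setminus\{1\}$. They verified it for $\{\pm1\}$ and $\{\pm1,\pm i\}$. We prove the formula for every set whose angle is sufficiently close to either end of its range $[0,\pi/2]$. The main ingredient is a sharp second moment inequality for additive statistics of a Poisson--Dirichlet partition.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a completely multiplicative function with values in $[-1,1]$. Granville and Soundararajan \cite{gs} proved that
\begin{equation}\label{real}
\sum_{n\leq x}f(n)\geq(\delta_1+o(1))x,
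\end{equation}
where
$$\delta_1=1-2\log(1+\sqrt e)+4\int_1^{\sqrt e}\frac{\log t}{t+1}\dee t=-0.656999\ldots.$$
Equality holds in the example of Hall and Montgomery, where $f(p)=1$ for $p\leq x^{1/(1+\sqrt e)}$ and $f(p)=-1$ for the larger primes. Thus a $\pm1$-valued $f$ must differ from $-1$ on a proportion at least $\delta_0+o(1)$ of the integers up to $x$, where
$$\delta_0=\frac{1+\delta_1}{2}=0.171500\ldots.$$

One may ask how closely a complex-valued $f$ can imitate a constant other than $1$. Let $S\neq\{1\}$ be a closed subset of the unit circle containing $1$. Its \emph{spectrum} $\Gamma(S)$ is the set of limits of sequences $x_j^{-1}\sum_{n\leq x_j}f_j(n)$, where $x_j\to\infty$ and the $f_j$ are completely multiplicative with $f_j(p)\in S$. Its \emph{angle} and its \emph{maximal projection} are
$$\Ang(S)=\sup_{1\neq z\in S}|\arg(1-z)|\in[0,\pi/2],\qquad \mathcal M(S)=\sup_{1\neq\zeta\in S}\ \max_{z\in\Gamma(S)}\Re(\bar\zeta z).$$
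Conjecture 1 of \cite{gs} asserts that
\begin{equation}\label{conj}
\mathcal M(S)=1-(1+\delta_1)\cos^2\theta,\qquad\text{where }\theta=\Ang(S).
\end{equation}
As observed there, the lower bound follows on replacing $-1$ in the Hall--Montgomery example by a point of $S\setminus\{1\}$ nearest to $1$. The difficulty lies in the upper bound. Our main result is the following.

\begin{theorem}\label{mthm}
There is an absolute constant $\varepsilon_0>0$ such that \eqref{conj} holds for every closed subset $S\neq\{1\}$ of the unit circle which contains $1$ and satisfies
$$\Ang(S)\leq\varepsilon_0\qquad\text{or}\qquad\Ang(S)\geq\frac\pi2-\varepsilon_0.$$
\end{theorem}

The second case covers every $S$ that has a point $z$ with $0<|z-1|\leq\varepsilon_0$, whatever its other points are. Since $|f(n)-\zeta|^2=2-2\Re(\bar\zeta f(n))$, the theorem has the following concrete form.

\begin{corollary}
There is an absolute constant $d_0>0$ with the following property. Fix $d\in(0,d_0]\cup[2-d_0,2]$. Let $f$ be a unimodular completely multiplicative function such that, for each prime $p$, either $f(p)=1$ or $|f(p)-1|\geq d$. If $|\zeta|=1$ and $|\zeta-1|\geq d$, then
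$$\sum_{n\leq x}|f(n)-\zeta|^2\geq(\delta_0+o(1))\,d^2x\qquad\text{as }x\to\infty,$$
uniformly in $f$ and $\zeta$. For each such $d$, the constant $\delta_0$ is best possible.
\end{corollary}

In 2001, Granville and Soundararajan \cite[Theorem 7]{gs} proved \eqref{conj} for $S=\{\pm1\}$ and $S=\{\pm1,\pm i\}$. For general $S$ they obtained the upper bound with $56/411=0.136\ldots$ in place of $1+\delta_1=0.343\ldots$. We know of no other published cases of the conjecture.

\begin{remark}
We do not prove the whole conjecture: the angles between $\varepsilon_0$ and $\pi/2-\varepsilon_0$ are not covered. The proof uses compactness and gives no numerical value for $\varepsilon_0$. In the two ranges that we treat, however, \eqref{conj} holds exactly, with no error term.
\end{remark}

\subsection*{Notation and definitions}
For $0<\varphi\leq\pi$, we put
$$A_\varphi=\{e^{i\psi}:\varphi\leq\psi\leq2\pi-\varphi\},\qquad S_\varphi=\{1\}\cup A_\varphi,\qquad d=2\sin(\varphi/2),$$
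and we let $K_\varphi$ be the convex hull of $S_\varphi$. We also set
$$t_0=\frac1{1+\sqrt e},\qquad L_0=\log\frac1{t_0}=0.97407\ldots,\qquad\lambda_0=\one_{[t_0,1]}.$$
The space $\Omega=(0,1]\times[0,1]$, with points $(t,\omega)$, carries the measure $\mathrm d\mu=\mathrm dt\dee\omega/t$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mu)$. Functions of $t$ alone are also viewed as functions on $\Omega$.

\section{The Ideas Behind the Proof of Theorem \ref{mthm}}

The structure theory of \cite{gs} lets us replace the prime factorization of an integer by a random partition of $1$. Each part receives a value in $S_\varphi$, and $F$ denotes the product of these values. We have to show that $\E|F-\zeta|^2\geq\delta_0d^2$ for $\zeta\in A_\varphi$.

When $\varphi$ is small, we write $F=e^{i\varphi G}$, where $G$ is the sum of a function $g$ over the parts, and $g=0$ or $|g|\geq1$. The linearized inequality is $\E(G-\alpha)^2\geq\delta_0$ for $|\alpha|\geq1$. The Hall--Montgomery example is $g=\lambda_0$. It has serious competitors, because $g$ need not be integer-valued. If $g(t)=Bt$, which corresponds to $f(n)=n^{i\tau}$, then $G$ is constant. Rounding $Bt$ to the nearest permitted value gives, for $B\geq2$, a variance of only $\log2-1/2=0.193\ldots$. In Section \ref{linear} we show that $\lambda_0$ nevertheless wins. A rearrangement reduces the problem to monotone $g$, and three explicit test variables deal with that case.

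This yields only an asymptotic form of \eqref{conj}, and two more steps make it exact. First, the vanishing of the first variation forces an optimal function to equal $1$ on all parts of size at most $1/3$. At most two parts then have a value different from $1$. Second, an algebraic identity for products of two unimodular numbers shows that no such function near the Hall--Montgomery example can improve on it. These two steps also apply when $\varphi$ is near $\pi$, where the case of equality in \eqref{real} replaces the linearized inequality.

\section{Auxiliary Results}

Call a measurable function $\chi$ from $[0,1]$ to the closed unit disc \emph{admissible} if $\chi=1$ on $[0,t_*]$ for some $t_*>0$. Let $\sigma=\sigma_\chi$ be the unique solution of
\begin{equation}\label{rec}
v\sigma(v)=\int_0^v\chi(t)\sigma(v-t)\dee t\quad(0\leq v\leq1),\qquad\sigma=1\text{ on }[0,t_*].
\end{equation}
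This is the integral equation of \cite{gs}, rescaled to $[0,1]$.

\begin{proposition}\label{known}
The following statements hold for admissible functions.
\begin{enumerate}[(a)]
\item The spectrum $\Gamma(S_\varphi)$ is the closure of the set of values $\sigma_\chi(1)$ with $\chi$ taking values in $K_\varphi$.
\item There is an absolute constant $c>0$ such that, if $\chi$ takes values in $K_{3\pi/4}$, then
$$|\sigma_\chi(1)|\ll\exp\Big(-c\int_0^1(1-\Re\chi(t))\frac{\mathrm dt}t\Big).$$
\item If $\chi$ is real, then $\sigma_\chi(1)\geq\delta_1$. If $\sigma_\chi(1)\to\delta_1$ along a sequence of real $\chi$, then $\chi-(1-2\lambda_0)\to0$ in $L^1(\mu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is \cite[Theorems 3 and $3'$]{gs}, since $-1\in S_\varphi$. Part (b) is Hall's theorem \cite{hall}. Part (c) is \eqref{real} with its case of equality \cite[Corollary 1]{gs}. These two results pass from multiplicative functions to \eqref{rec} by Proposition 1 of \cite{gs} and its converse.
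\end{proof}

A \emph{random partition} of $v$ is obtained by choosing $t_1$ uniformly in $[0,v]$, then $t_2$ uniformly in $[0,v-t_1]$, and so on. The resulting set $\mathcal P_v$ of parts has the Poisson--Dirichlet law, scaled by $v$. We need two standard facts, for which see \cite[Chapter 4]{abt}.

\begin{lemma}\label{pd}
\begin{enumerate}[(a)]
\item For every measurable $\Psi\geq0$, we have
$$\E\sum_{t\in\mathcal P_v}\Psi(t,\mathcal P_v\setminus\{t\})=\int_0^v\E\Psi(t,\mathcal P_{v-t})\frac{\mathrm dt}t.$$
\item Let $\Pi$ be the Poisson process on $(0,1]$ of intensity $\mathrm dt/t$, and let $R$ be the sum of its points. Then $\P(R\leq1)=e^{-\gamma}$. Conditionally on $R\leq1$, the variable $R$ is uniform on $[0,1]$, and $\Pi\cup\{1-R\}$ has the law of $\mathcal P_1$.
\end{enumerate}
\end{lemma}

We attach to each part $t_i$, and to each point of $\Pi$, an independent uniform mark $\omega_i\in[0,1]$. For real $g\in L^1(\mu)\cap L^2(\mu)$, put
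$$G_v=\sum_{t_i\in\mathcal P_v}g(t_i,\omega_i),\qquad G=G_1,\qquad(Tg)(t)=\int_{1-t}^1\int_0^1g(s,\omega)\dee\omega\frac{\mathrm ds}s.$$
The eigenvalues in the next lemma are those behind the constant $3/2$ in the Tur\'an--Kubilius inequality, found by Kubilius (see also \cite{hil}). The comparison with an independent model in part (c) follows an idea of Ruzsa \cite{ruz}.

\begin{lemma}\label{mom}
\begin{enumerate}[(a)]
\item We have $\E G_v=\int_{t\leq v}g\dee\mu$ and $\Var G=\langle g,(I-T)g\rangle$.
\item The operator $T$ is self-adjoint and fixes the function $t$. On the orthogonal complement of $t$, we have $-1/2\leq T\leq1/3$. Moreover, $\Var G_v\leq\frac32\|g\|^2$ for $v\leq1$.
\item We have $\E(G-\E G)^4\ll\int g^4\dee\mu+\|g\|^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by applying Lemma \ref{pd}(a) twice. The kernel $\one_{s+t>1}$ of $T$ is symmetric and square-integrable. Also, $T$ annihilates functions with mean zero in $\omega$, and $Tt^n=(1-(1-t)^n)/n$. Thus $T$ is triangular on $t,t^2,\ldots$, whose span is dense in $L^2(\mathrm dt/t)$. Its non-zero eigenvalues are therefore $(-1)^{n+1}/n$, each of them simple. This proves (b), the case $v<1$ following by rescaling.

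For (c), use Lemma \ref{pd}(b). The part $1-R$ contributes a variable with fourth moment at most $\int g^4\dee\mu$. The centred sum of $g$ over $\Pi$ has fourth moment $\int g^4\dee\mu+3\|g\|^4$, and conditioning on $R\leq1$ multiplies this by at most $e^\gamma$.
\end{proof}

Suppose now that $\chi$ is admissible with values in $K_\varphi$. This set is the union of the segments joining $1$ to $A_\varphi$, so
$$\chi(t)=1-\lambda(t)+\lambda(t)\xi(t)\qquad\text{with}\quad0\leq\lambda(t)\leq1,\quad\xi(t)\in A_\varphi.$$
Put $z(t,\omega)=\xi(t)$ if $\omega<\lambda(t)$, and $z(t,\omega)=1$ otherwise. Conditioning on the first part and comparing with \eqref{rec}, we find that
\begin{equation}\label{model}
\sigma(v)=\E\prod_{t_i\in\mathcal P_v}\chi(t_i)=\E\prod_{t_i\in\mathcal P_v}z(t_i,\omega_i).
\end{equation}
Let $F$ be the last product when $v=1$. For $\zeta\in A_\varphi$, we define
$$\Delta=\Delta(\chi,\zeta)=\E|F-\zeta|^2=2-2\Re(\bar\zeta\sigma(1)).$$
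By \eqref{model} and Lemma \ref{pd}(a), any two admissible functions satisfy
\begin{equation}\label{lip}
|\sigma_\chi(v)-\sigma_{\chi'}(v)|\leq\int_0^1|\chi(t)-\chi'(t)|\frac{\mathrm dt}t.
\end{equation}
The following lemma is a simple instance of Pontryagin's maximum principle.

\begin{lemma}\label{ext}
Fix $\varphi$ and $t_*$. Then $\Delta$ attains its minimum over all $\zeta\in A_\varphi$ and all $K_\varphi$-valued $\chi$ equal to $1$ on $[0,t_*]$. At a minimum, for almost all $(t,\omega)$ with $t>t_*$, the point $z(t,\omega)$ maximizes $\Re(z\bar\zeta\sigma(1-t))$ over $z\in S_\varphi$.
\end{lemma}

\begin{proof}
Expanding \eqref{model} gives
$$\sigma(v)=1+\sum_{1\leq j\leq1/t_*}\frac1{j!}\int_{t_1+\cdots+t_j\leq v}\prod_{i=1}^j(\chi(t_i)-1)\frac{\mathrm dt_i}{t_i}.$$
Hence $\sigma(1)$ is continuous on the convex, weak-$*$ compact set of competing $\chi$, and a minimum exists. The derivative of $\sigma(1)$ in the direction $\chi'-\chi$ is
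$$\int_{t_*}^1(\chi'(t)-\chi(t))\sigma(1-t)\frac{\mathrm dt}t.$$
So, for almost all $t>t_*$, the point $\chi(t)$ maximizes $\Re(z\bar\zeta\sigma(1-t))$ over $z\in K_\varphi$. The claim follows because $\chi(t)$ is the average of $z(t,\omega)$ over $\omega$.
\end{proof}

We call a minimizing pair $(\chi,\zeta)$ \emph{extremal}.

Finally, let $0\leq L\leq\log3$, and let $N$ count the parts of $\mathcal P_1$ exceeding $e^{-L}$. Then $N\leq2$, and
$$\Phi(L):=\P(N\neq1)=\E(N-1)^2=1-L+\iint_{\substack{s,t\geq e^{-L}\\s+t\leq1}}\frac{\mathrm ds\dee t}{st}.$$
We have $\Phi(L)=1-L$ for $L\leq\log2$. For larger $L$, we have $\Phi'(L)=2\log(e^L-1)-1$ and $\Phi''(L)\geq3$. Thus $\Phi$ decreases strictly up to its minimum $\Phi(L_0)=\delta_0$, and
\begin{equation}\label{phi}
\Phi(L)\geq\delta_0+\tfrac32(L-L_0)^2\qquad(L_0\leq L\leq\log3).
\end{equation}

\section{A Sharp Inequality for Additive Statistics}\label{linear}

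Let $\mathcal G$ be the class of bounded measurable $g:\Omega\to\R$ that vanish for small $t$ and take no value with $0<|g|<1$. For $g\in\mathcal G$, set
$$J(g)=\min_{\alpha\geq1}\E(G-\alpha)^2=\Var G+\max\{0,1-\E G\}^2.$$
We start with monotone functions.

\begin{lemma}\label{mono}
Let $g\in\mathcal G$ be a non-decreasing function of $t$ alone. Then $J(g)\geq\delta_0$. If $J(g)\to\delta_0$ along a sequence of such functions, then $\|g-\lambda_0\|\to0$.
\end{lemma}

\begin{proof}
There is a number $b=e^{-L}\in(0,1]$ such that $g=0$ for $t<b$ and $g\geq1$ for $t>b$. Let $N_v$ count the parts of $\mathcal P_v$ exceeding $b$. Put $N=N_1$ and
$$w(t)=\E N_{1-t}=\max\{0,\log((1-t)/b)\}.$$

\emph{Case 1: $L\leq1$.} We have $\E(N-1)=L-1\leq0$, and Lemma \ref{pd}(a) gives
$$\E(N-1)(G-N)=\int_b^1(g(t)-1)w(t)\frac{\mathrm dt}t\geq0.$$
Therefore, for every $\alpha\geq1$,
\begin{equation}\label{case1}
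\E(G-\alpha)^2\geq\Phi(L)+\E(G-N-\alpha+1)^2\geq\delta_0.
\end{equation}

\emph{Case 2: $1<L\leq\log3$.} Let $\mathcal E$ be the complement of the event that $N=1$ and the part counted by $N$ exceeds $1-1.26b$. Put
$$Q=\P(\mathcal E)\geq1+\log(1-1.26b),\qquad\rho=\frac{L-1}Q,\qquad Y=N-1-\rho\one_{\mathcal E},$$
so that $\E Y=0$. We have $Q\geq0.377$ throughout, and $Q\geq0.434$ when $L\geq1.07$. Treating $L\leq1.07$ and $L\geq1.07$ separately, we get
\begin{equation}\label{num}
\rho\leq0.228<\log1.26,\qquad\frac{(L-1)^2}Q\leq1.45(L-L_0)^2.
\end{equation}
For $t\geq b$ we have $N_{1-t}\leq1$. Given a part $t\geq b$, the conditional mean of $Y$ is thus $w(t)-\rho$ if $t\leq1-1.26b$, and $(1-\rho)w(t)$ otherwise. Both are non-negative by \eqref{num}, so $\E(G-N)Y\geq0$. Consequently,
$$\Var G\geq2\E GY-\E Y^2\geq2\E(N-1)Y-\E Y^2=\Phi(L)-\frac{(L-1)^2}Q.$$
By \eqref{phi} and \eqref{num}, this is at least $\delta_0+0.05(1-L_0)^2$.

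\emph{Case 3: $L>\log3$.} Put $B=1/(2b)>3/2$ and $\kappa=\log2-1/2$. Let $k(t)=y(Bt)$, where
$$y(r)=\begin{cases}-r&\text{if }0<r<1/2,\\1-r&\text{if }1/2\leq r\leq1,\\0&\text{if }r>1.\end{cases}$$
Then $\langle k,t\rangle=0$, $\|k\|^2=\kappa$ and $\langle g,k\rangle\geq\kappa$. Since $(1-u)^{-1}\leq1+u+\frac32u^2$ for $u\leq1/3$, Lemma \ref{mom} and the Cauchy--Schwarz inequality give
\begin{equation}\label{cs}
\kappa^2\leq\Var G\cdot\langle k,(I-T)^{-1}k\rangle\leq\Var G\cdot\big(\kappa+\langle k,Tk\rangle+\tfrac32\|Tk\|^2\big).
\end{equation}
Here the inverse is taken on the orthogonal complement of $t$. With $H(r)=\int_r^\infty y(s)\dee s/s$, we have
$$\langle k,Tk\rangle=\int_{1/2}^1\frac{1-r}rH(B-r)\dee r,\qquad\|Tk\|^2=\int_0^1\frac{H(r)^2}{B-r}\dee r.$$
Both quantities are non-increasing in $B$, so it suffices to bound them at $B=3/2$. For $0\leq r\leq1/2$,
$$H(r)=r-1+\log2,\qquad0\leq H(1-r)=-r-\log(1-r)\leq\tfrac12r^2+0.55r^3.$$
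Integrating the resulting rational functions, we obtain
$$\langle k,Tk\rangle<0.0044,\qquad\|Tk\|^2<0.0091+0.0037,$$
where the last two terms come from $[0,1/2]$ and $[1/2,1]$. Now \eqref{cs} yields $\Var G>0.172$.

This proves that $J(g)\geq\delta_0$, with a fixed positive margin in Cases 2 and 3. If $J(g)\to\delta_0$, we are therefore eventually in Case 1. Take the optimal $\alpha$ in \eqref{case1}. Then $L\to L_0$ and $\E(G-N-\alpha+1)^2\to0$. The event $N=0$ has probability at least $1-L$, and $G=0$ on it, so $\alpha\to1$. Hence $\|g-\one_{[b,1]}\|^2\leq\E(G-N)^2\to0$, as required.
\end{proof}

\begin{proposition}\label{lin}
If $g\in\mathcal G$ and $\alpha\geq1$, then $\E(G-\alpha)^2\geq\delta_0$. If $\E(G-\alpha)^2\to\delta_0$ along a sequence of such pairs, then $\alpha\to1$, and $g\to\lambda_0$ in both $L^1(\mu)$ and $L^2(\mu)$.
\end{proposition}

\begin{proof}
Write $g=g^+-g^-$ with $g^\pm=\max\{\pm g,0\}$. Let $g^*$ be the non-decreasing function of $t$ that is equimeasurable with $g^+$ with respect to $\mu$. For any non-decreasing function $k\geq0$ of $t$, we have $\langle g^+,k\rangle\leq\langle g^*,k\rangle$. Since $Tg^+$ and $Tg^*$ are such functions,
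$$\langle g^+,Tg^+\rangle\leq\langle g^*,Tg^+\rangle=\langle g^+,Tg^*\rangle\leq\langle g^*,Tg^*\rangle.$$
Also, $\langle g^+,g^-\rangle=0$ and $\int g\dee\mu\leq\int g^*\dee\mu$. Lemma \ref{mom}(a) therefore gives
\begin{equation}\label{rearr}
J(g)\geq J(g^*)+\langle g^*-g^+,Tg^*\rangle+2\langle g^-,Tg^+\rangle+\langle g^-,(I-T)g^-\rangle.
\end{equation}
The last three terms are non-negative, so the first assertion follows from Lemma \ref{mono}.

Suppose that $\E(G-\alpha)^2\to\delta_0$. Then those three terms tend to $0$, and $\|g^*-\lambda_0\|\to0$. Let $U=\{g>0\}$. By equimeasurability, $\|g^+-\one_U\|\to0$ and $\mu(U)\to L_0$. With $k=T\lambda_0$, the second term of \eqref{rearr} shows that
$$\int|\lambda_0-\one_U|\,|k-k(t_0)|\dee\mu=\int(\lambda_0-\one_U)(k-k(t_0))\dee\mu\to0.$$
As $k$ is non-decreasing, and strictly increasing near $t_0$, we deduce that $\|g^+-\lambda_0\|\to0$.

It follows that $Tg^+\geq\log2-o(1)$ on $[1/2,1]$. The third term of \eqref{rearr} then gives $\int_{t\geq1/2}g^-\dee\mu\to0$. Since $g^-\leq(g^-)^2$, we have
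$$\langle g^-,Tg^-\rangle\leq2\int_{t\geq1/2}g^-\dee\mu\int g^-\dee\mu=o(\|g^-\|^2),$$
and the last term of \eqref{rearr} forces $\|g^-\|\to0$. Thus $g\to\lambda_0$ in $L^2(\mu)$. Convergence in $L^1(\mu)$ follows from $|g|\leq g^2$ for $t<t_0$, and from the Cauchy--Schwarz inequality for $t\geq t_0$. Finally, $\E G\to L_0$ and $\Var G\to\delta_0-(1-L_0)^2$. Hence $(\alpha-L_0)^2\to(1-L_0)^2$, and so $\alpha\to1$.
\end{proof}

\section{Estimates for Extremal Pairs}

We first show that the Hall--Montgomery example is locally optimal at every angle.

\begin{proposition}\label{local}
There is an absolute constant $\eta_0>0$ with the following property. Let $0<\varphi\leq\pi$ and $\zeta\in A_\varphi$, and let $\chi$ take values in $K_\varphi$. If $\lambda=0$ almost everywhere on $[0,1/3]$ and $\int|\lambda-\lambda_0|\dee\mu\leq\eta_0$, then $\Delta\geq\delta_0d^2$.
\end{proposition}

\begin{proof}
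Let $N\leq2$ count the parts with $z\neq1$. Put $P_j=\P(N=j)$ and
$$L=\int_0^1\lambda(t)\frac{\mathrm dt}t,\qquad W=\int_0^{2/3}\lambda(t)\frac{\mathrm dt}t,\qquad D=|\zeta-1|\geq d,\qquad u=|z-\zeta|\one_{z\neq1}.$$
Since $L=P_1+2P_2$, we have $P_0-P_2=1-L$.

The event $N=0$ contributes $P_0D^2$ to $\Delta$. By Lemma \ref{pd}(a), the event $N=1$ contributes at least $(1-W)\|u\|^2$. For $z_1,z_2\in A_\varphi$, we have
\begin{align*}
|z_1z_2-\zeta|^2&=|z_1-1|^2+|z_2-1|^2-|\zeta-1|^2-2\Re\big(\bar\zeta(z_1-\zeta)(z_2-\zeta)\big)\\
&\geq2d^2-D^2-2|z_1-\zeta||z_2-\zeta|.
\end{align*}
The pairs of points of $\Omega$ with $s+t\leq1$ and both values different from $1$ have total measure $2P_2$. By the Cauchy--Schwarz inequality, the event $N=2$ therefore contributes at least
$$P_2(2d^2-D^2)-\iint_{s+t\leq1}u(s,\omega)u(t,\omega')\dee\mu\dee\mu\geq P_2(2d^2-D^2)-\sqrt{2P_2}\,\|u\|^2.$$
Adding the three contributions, we arrive at
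$$\Delta\geq(P_0+P_2)d^2+(1-L)(D^2-d^2)+\big(1-W-\sqrt{2P_2}\big)\|u\|^2.$$
When $\lambda=\lambda_0$, we have $L<0.975$, $W<0.569$ and $\sqrt{2P_2}=\sqrt{\delta_0-1+L_0}<0.382$. These three quantities depend continuously on $\lambda\in L^1(\mu)$, so the last two terms are non-negative if $\eta_0$ is small. Lastly, $P_0+P_2=\E(N-1)^2\geq\delta_0$ by Proposition \ref{lin}.
\end{proof}

The remaining two lemmas justify the linearization for small $\varphi$. The first is a form of Hal\'asz's theorem for mean values of modulus close to $1$.

\begin{lemma}\label{hal}
Suppose that $\Delta\to0$ along a sequence of pairs $(\chi,\zeta)$. Then, along a subsequence, there are real numbers $\tau$ such that
$$\int|z(t,\omega)e^{-i\tau t}-1|^2\dee\mu\to0.$$
\end{lemma}

\begin{proof}
We have $\sigma(1)-\zeta\to0$. Using \eqref{rec} once and then twice, we write $\sigma(1)$ as an average of points of the unit disc in two ways:
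$$\sigma(1)=\int_0^1\chi(t)\sigma(1-t)\dee t=\iint_{s+t\leq1}\chi(s)\chi(t)\sigma(1-s-t)\frac{\mathrm dt\dee s}{1-s}.$$
So $\chi(t)\sigma(1-t)-\zeta$ and $\chi(s)\chi(t)\sigma(1-s-t)-\zeta$ tend to $0$ in Lebesgue measure. Hence $|\chi|$ and $|\sigma|$ tend to $1$ in measure, and
\begin{equation}\label{cauchy}
\iint_{s+t\leq1}|\chi(s)\chi(t)-\chi(s+t)|\dee s\dee t\to0.
\end{equation}
Extend $\chi$ by zero outside $[0,1]$. Then $\int(\chi*\chi)\bar\chi\to1/2$, and Plancherel's theorem provides $\tau$ with $|\int_0^1\chi(t)e^{-i\tau t}\dee t|\geq1/3$.

Put $c(t)=\chi(t)e^{-i\tau t}$ and $C(s)=\int_0^sc(t)\dee t$. Along a subsequence, $C$ converges uniformly to a function $C_\infty$ with $C_\infty(1)\neq0$. For fixed $s$, relation \eqref{cauchy} gives
$$c(t)C(s)-\big(C(t+s)-C(t)\big)\to0\qquad\text{in }L^1[0,1-s].$$
If $C_\infty$ vanished near $0$, this would make it vanish identically. So $C_\infty(s)\neq0$ for arbitrarily small $s$, and $c$ converges in $L^1[0,1]$ to a function continuous on $[0,1)$. The limit is unimodular and satisfies $c(s+t)=c(s)c(t)$, so it equals $e^{i\tau't}$ for some real $\tau'$. Replacing $\tau$ by $\tau+\tau'$, we may assume that $c\to1$ in $L^1[0,1]$.

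It remains to insert the weight $1/t$. Put $z'=ze^{-i\tau t}$, so that $Fe^{-i\tau}$ is the product of $z'$ over all the parts. In Lemma \ref{pd}(b), the value of $z'$ at the part $1-R$ tends to $1$ in probability. Hence
$$\E\Big[\one_{R\leq1}\Big|\prod_\Pi z'-\zeta e^{-i\tau}\Big|\Big]\to0.$$
Fix $\varepsilon\in(0,1/4)$. With probability $\varepsilon$, the process $\Pi$ has no point in $(\varepsilon,1]$. This event is independent of the points in $(0,\varepsilon]$, whose sum exceeds $1$ with probability at most $\varepsilon$. Therefore
$$\exp\Big(-\int_0^\varepsilon(1-\Re c(t))\frac{\mathrm dt}t\Big)=\Big|\E\prod_{\Pi\cap(0,\varepsilon]}z'\Big|\geq1-2\varepsilon-o(1).$$
The corresponding integral over $(\varepsilon,1]$ is $o(1)$, and $\varepsilon$ is arbitrary. The lemma follows, since $\int|z'-1|^2\dee\mu=2\int_0^1(1-\Re c(t))\dee t/t$.
\end{proof}

\begin{lemma}\label{lift}
Consider a sequence of extremal pairs with $\varphi\to0$ and $\Delta\to0$. Along a subsequence, we may write $z=e^{ig}$ and $\zeta=e^{i\alpha}$, with $g/\varphi\in\mathcal G$ and $|\alpha|\geq\varphi$, in such a way that
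$$\E(G-\alpha)^2\leq(1+o(1))\Delta\qquad\text{and}\qquad\sigma(v)=e^{i\E G_v}+O(\Delta)\quad(0\leq v\leq1).$$
\end{lemma}

\begin{proof}
Take $\tau$ from Lemma \ref{hal}, and choose the argument $g$ of $z$ so that $g-\tau t\in(-\pi,\pi]$. Then $g/\varphi\in\mathcal G$ and $\|g-\tau t\|\to0$. Keeping $g$ fixed, we change $\tau$ by $o(1)$ so that $h=g-\tau t$ is orthogonal to $t$. We then have $\eta:=\|h\|\to0$ and $|h|\leq\pi+o(1)$. In particular,
\begin{equation}\label{wrap}
|h|\leq2\dist(h,2\pi\Z).
\end{equation}

Let $M(v)=\E G_v$. The parts of $\mathcal P_v$ add up to $v$, so $G_v-M(v)$ is the centred sum of $h$ over the parts. Lemma \ref{mom} gives
\begin{equation}\label{arg}
|\sigma(v)e^{-iM(v)}-1|\leq\tfrac12\Var G_v\leq\eta^2,\qquad\Var G\geq\tfrac23\eta^2.
\end{equation}
Let $\alpha$ be an argument of $\zeta$ nearest to $M(1)$. Then $|\alpha|\geq\varphi$ and $\alpha-M(1)\to0$.

We claim that
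\begin{equation}\label{sup}
|h|\leq2|Th|+o(1)\qquad\text{almost everywhere},
\end{equation}
with a uniform error term. Every point of the circle is within angle $\varphi/2$ of $S_\varphi$. For $t>t_*$, Lemma \ref{ext} and \eqref{arg} thus show that $g+M(1-t)-M(1)$ is within $o(1)$ of $2\pi\Z$. This expression equals $h-Th$, so \eqref{sup} follows from \eqref{wrap}. For $t\leq t_*$, we have $h\equiv-\tau t\pmod{2\pi}$. Then $\int_0^{t_*}\dist(\tau t,2\pi\Z)^2\dee t/t\leq\eta^2$, which forces $\tau t_*\to0$, and \eqref{sup} follows again.

By \eqref{sup}, we have $h^4\ll(Th)^4+o(1)h^2$. The Cauchy--Schwarz inequality gives $(Th)^2\leq\eta^2\log(1/(1-t))$, and hence $\int h^4\dee\mu=o(\eta^2)$. Lemma \ref{mom}(c), together with \eqref{arg} and $\alpha-M(1)\to0$, now yields
$$\E(G-\alpha)^4=o\big(\E(G-\alpha)^2\big).$$
Since $|e^{iy}-1|^2\geq y^2-y^4/12$ for real $y$, we obtain $\Delta\geq(1-o(1))\E(G-\alpha)^2$. This is the first assertion. It implies that $\eta^2\ll\Delta$, so the second follows from \eqref{arg}.
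\end{proof}

\section{Proof of Theorem \ref{mthm}}

If $\theta=\pi/2$, then $1$ is a limit point of $S$, and both sides of \eqref{conj} equal $1$. Otherwise, put $\varphi=\pi-2\theta$. Then $S\subseteq S_\varphi$ and $d=2\cos\theta$, and the right-hand side of \eqref{conj} is $1-\delta_0d^2/2$. The lower bound in \eqref{conj} was recalled in the introduction. By Proposition \ref{known}(a), it remains to prove that $\Delta\geq\delta_0d^2$ whenever $\varphi$ is close enough to $0$ or to $\pi$.

Suppose that this fails. By Lemma \ref{ext}, there is a sequence of extremal pairs with
\begin{equation}\label{bad}
\Delta<\delta_0d^2,
\end{equation}
along which either $\varphi\to0$ or $\varphi\to\pi$. The parameter $t_*$ may vary along the sequence. We shall show that, along a subsequence, $\lambda\to\lambda_0$ in $L^1(\mu)$ and eventually
\begin{equation}\label{goal}
\sigma(v)\neq0,\qquad|\arg(\bar\zeta\sigma(v))|<\varphi/2\qquad\text{for }2/3\leq v\leq1.
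\end{equation}

First, let $\varphi\to0$, and take $g$ and $\alpha$ from Lemma \ref{lift}. After complex conjugation, we may assume that $\alpha\geq\varphi$. By \eqref{bad},
$$\E(G/\varphi-\alpha/\varphi)^2\leq\delta_0+o(1).$$
Proposition \ref{lin} implies that $\alpha/\varphi\to1$, and that $g/\varphi\to\lambda_0$ in $L^1(\mu)$ and $L^2(\mu)$. Wherever $\one_{z\neq1}\neq\lambda_0$, we have $|g/\varphi-\lambda_0|\geq1$. Hence $\lambda\to\lambda_0$ in $L^1(\mu)$. Furthermore, uniformly for $2/3\leq v\leq1$,
$$\bar\zeta\sigma(v)=e^{i(\E G_v-\alpha)}+O(\varphi^2),\qquad\E G_v-\alpha=\varphi\big(\log(v/t_0)-1+o(1)\big).$$
In this range $0.568<\log(v/t_0)<0.975$, and \eqref{goal} follows.

Next, let $\varphi\to\pi$, so that $\zeta\to-1$. By \eqref{bad}, we have $\Re(\bar\zeta\sigma(1))>1-2\delta_0=-\delta_1$. Since $1-\Re\chi\geq\lambda$, Proposition \ref{known}(b) shows that $\int\lambda\dee\mu$ is bounded. The real function $\chi'=1-2\lambda$ satisfies $|\chi-\chi'|\leq(\pi-\varphi)\lambda$. Thus $\chi-\chi'\to0$ in $L^1(\mu)$, and \e{}qref{lip} gives $\sigma_{\chi'}(1)\leq\delta_1+o(1)$. By Proposition \ref{known}(c), we again have $\lambda\to\lambda_0$ in $L^1(\mu)$. Another application of \eqref{lip} shows that $\sigma(v)$ converges, uniformly on $[2/3,1]$, to the real number
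$$\sigma_{1-2\lambda_0}(v)=2\Phi(\log(v/t_0))-1\leq2\Phi(0.568)-1=-0.136.$$
As $\zeta\to-1$, this proves \eqref{goal} in the second case too.

By \eqref{goal}, for $t\leq1/3$ the only point of $S_\varphi$ that maximizes $\Re(z\bar\zeta\sigma(1-t))$ is $z=1$. Lemma \ref{ext}, and the condition $\chi=1$ on $[0,t_*]$, give $\lambda=0$ almost everywhere on $[0,1/3]$. Proposition \ref{local} now applies far enough along the sequence and yields $\Delta\geq\delta_0d^2$. This contradicts \eqref{bad} and proves the theorem. \qed

\end{document}
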